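\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Carleson's theorem in weighted Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a Dirichlet space with superharmonic weight, Taylor series may diverge in norm.
We prove that, for every such weight, they nevertheless converge on the unit circle
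outside a set of capacity zero, and that every set of capacity zero is a set of divergence.
This extends theorems of Beurling, Salem--Zygmund and Carleson to all superharmonic weights.
It follows from a stronger result: the partial sums of a function $f$, and even their
$q$-variation for $q>2$, are dominated by the real part of a single holomorphic function,
whose weighted Dirichlet integral is at most a constant times that of $f$ for all
superharmonic weights at once. We give applications to Carleson measures,
Hadamard products and invariant subspaces.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

\subsection{Weighted Dirichlet spaces}
We denote by $\DD$ the open unit disk, by $\TT$ its boundary, and by $dA$ and $dm$
the normalized Lebesgue measures on these two sets. The norm of $L^p(\TT,m)$ is written $\|\cdot\|_p$.
A \emph{superharmonic weight} is a positive superharmonic function $\omega\not\equiv\infty$ on $\DD$.
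The associated \emph{weighted Dirichlet space} $\cD_\omega$ consists of the holomorphic
functions $f$ on $\DD$ for which
\[
\cD_\omega(f):=\int_\DD|f'|^2\,\omega\,dA
\]
is finite. It is contained in the Hardy space $H^2$, and we give it the Hilbert-space norm
\[
\|f\|_\omega^2:=\|f\|_2^2+\cD_\omega(f).
\]

These spaces are due to Richter \cite{Ri91} for harmonic weights and to Aleman \cite{Al93} in general.
The weight $1$ gives the classical Dirichlet space $\cD$, and the weight $1-|z|^2$ gives $H^2$.
Non-radial weights are needed already to describe the shift-invariant subspaces of $\cD$.

Each weight has its own notion of small set. The \emph{capacity} of an open set $U\subset\TT$ is
\[
c_\omega(U):=\inf\bigl\{\|F\|_\omega^2: F\in\cD_\omega,\ \Re F\ge1 \text{ a.e.\ on } U\bigr\},
\]
and, for arbitrary $E\subset\TT$, we let $c_\omega(E)$ be the infimum of $c_\omega(U)$ over open $U\supset E$.
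On passing to real parts, one sees that this is comparable to the usual capacity of the corresponding
space of harmonic functions, for which see \cite{Gu12,BEEH26}.
If $\omega=(1-|z|^2)^\alpha$, then $c_\omega$ has the same null sets as logarithmic capacity ($\alpha=0$),
Riesz $\alpha$-capacity ($0<\alpha<1$) or Lebesgue measure ($\alpha=1$).

\subsection{Taylor series and Hadamard products}
For $f(z)=\sum_{k\ge0}a_kz^k$ and $h(z)=\sum_{k\ge0}c_kz^k$, put
\[
(s_nf)(z):=\sum_{k=0}^na_kz^k
\quad\text{and}\quad
(h*f)(z):=\sum_{k=0}^\infty c_ka_kz^k.
\]
Mashreghi and Ransford \cite{MR19} determined the series $h$ for which the Hadamard product $f\mapsto h*f$
is bounded on every $\cD_\omega$. They deduced that the Fej\'er means of $f\in\cD_\omega$ converge to $f$ in norm,
whereas the sums $s_nf$ may be unbounded in norm. With Paris\'e \cite{MPR21}, they then showed that
$(C,\alpha)$-summability in norm holds for $\alpha>1/2$, and that $1/2$ is sharp.

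Thus the theorems of du Bois-Reymond and Fej\'er both have counterparts in $\cD_\omega$.
Our purpose is to prove the counterpart of Carleson's theorem.
We measure the oscillation of the partial sums by their \emph{$q$-variation},
\begin{equation}\label{E:Vq}
V_qf(z):=\sup_{\cA}\Bigl(\sum_{A\in\cA}\Bigl|\sum_{k\in A}a_kz^k\Bigr|^q\Bigr)^{1/q}
\qquad(z\in\overline\DD),
\end{equation}
where $\cA$ runs through the finite families of pairwise disjoint finite intervals of non-negative integers.
Clearly $\sup_n|s_nf|\le V_qf$, and the Taylor series of $f$ converges wherever $V_qf$ is finite.

\subsection{Statement of main results}
Everything rests on the following theorem.

\begin{theorem}\label{T:main}
Let $2<q<\infty$. There is a constant $C_q$ with the following property.
For each $f\in H^2$, there exists $g\in H^2$ with $\|g\|_2\le C_q\|f\|_2$ such that:
\begin{enumerate}[\normalfont(i)]
\item $V_qf(z)\le\Re g(z)$ for all $z\in\DD$;
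\item $\cD_\omega(g)\le C_q^2\,\cD_\omega(f)$ for every superharmonic weight $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither $g$ nor $C_q$ depends on $\omega$. In particular, the partial sums of a function in $\cD_\omega$
are always dominated pointwise by one function in $\cD_\omega$. By contrast, for a suitable harmonic weight,
the operator $s_n$ can multiply the Dirichlet integral by $n+1$ \cite[Corollary~1.4]{MR19}.
\end{remark}

Theorem~\ref{T:main} allows us to identify the sets of divergence for every space $\cD_\omega$.

\begin{theorem}\label{T:qe}
Let $\omega$ be a superharmonic weight.
\begin{enumerate}[\normalfont(i)]
\item The Taylor series of each $f\in\cD_\omega$ converges at all points of $\TT$ outside a set of
$c_\omega$-capacity zero. The convergence is uniform outside open sets of arbitrarily small capacity.
\item If $2<q<\infty$, then
\[
\int_0^\infty c_\omega\bigl(\{\zeta\in\TT:V_qf(\zeta)>t\}\bigr)\,t\,dt\le 64\,C_q^2\,\|f\|_\omega^2
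\qquad(f\in\cD_\omega).
\]
\item If $c_\omega(E)=0$, then there is a bounded function in $\cD_\omega$
whose Taylor series diverges at every point of $E$.
\end{enumerate}
\end{theorem}

The known cases of the first assertion include:
\begin{itemize}
\item $\omega=1$ (Beurling \cite{Be40});
\item $\omega=(1-|z|^2)^\alpha$ with $0<\alpha<1$ (Salem and Zygmund \cite{SZ46});
\item $\omega=1-|z|^2$ (Carleson \cite{Ca66});
\item $\omega$ the Poisson kernel at $\zeta\in\TT$ (Richter and Sundberg \cite{RS91} at the point $\zeta$,
and Carleson's theorem elsewhere).
\end{itemize}
For general weights, the earlier work known to us \cite{Gu12,BEEH26} concerns radial limits,
that is, Abel summability. In $\cD$, Fej\'er's Tauberian theorem turns Abel summability into convergence.
In $H^2$, the same step is the passage from Fatou's theorem to Carleson's. A superharmonic weight can move
between these two regimes from place to place and from scale to scale. Part~(iii) is the easy half of
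the theorem, and follows classical lines.

Our first application says that the maximal inequality for partial sums holds with respect to
every measure for which it possibly could.

\begin{corollary}\label{C:measure}
Let $\omega$ be a superharmonic weight, and let $\nu$ be a finite positive Borel measure on $\overline\DD$
such that $\int|P|^2\,d\nu\le K\|P\|_\omega^2$ for all polynomials $P$. Then, for $2<q<\infty$,
\[
\int\sup_n|s_nf|^2\,d\nu\le\int(V_qf)^2\,d\nu\le C_q^2K\|f\|_\omega^2\qquad(f\in\cD_\omega).
\]
In particular, the Taylor series of $f$ converges $\nu$-almost everywhere and in $L^2(\nu)$.
\end{corollary}

The second application concerns Hadamard products. For $h(z)=\sum_kc_kz^k$ and $\gamma\ge1$, let
\[
\|h\|_{(\gamma)}:=\sup_k|c_k|+\sup_{k_0<\dots<k_N}\Bigl(\sum_{j=1}^N|c_{k_j}-c_{k_{j-1}}|^\gamma\Bigr)^{1/\gamma}.
\]

\begin{corollary}\label{C:Hadamard}
Let $1\le\gamma<2$, let $\omega$ be a superharmonic weight and let $f\in\cD_\omega$.
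\begin{enumerate}[\normalfont(i)]
\item There exists $g\in\cD_\omega$, with $\|g\|_\omega\le C(\gamma)\|f\|_\omega$, such that
$|h*f|\le\|h\|_{(\gamma)}\Re g$ on $\DD$ for every $h$ with $\|h\|_{(\gamma)}<\infty$.
\item There is one set $E$ with $c_\omega(E)=0$ such that the following holds for all $\zeta\in\TT\setminus E$.
The series $(h*f)(\zeta)$ converges whenever $\|h\|_{(\gamma)}<\infty$, and $(h_n*f)(\zeta)\to(h*f)(\zeta)$
whenever $h_n\to h$ coefficientwise and $\sup_n\|h_n\|_{(\gamma)}<\infty$.
\end{enumerate}
Part~(i) is false for $\gamma=2$, and Theorem~\ref{T:main} is false for $q=2$.
\end{corollary}

These series $h$ need not map $\cD_\omega$ into itself. Indeed, even a bounded monotone sequence can violate
the condition $c_k-c_{k-1}=O(1/\sqrt k)$, which is necessary for $h$ to act on all the spaces $\cD_\omega$
\cite[Corollary~1.3]{MR19}.

The last application is to the classical Dirichlet space. Let $\cM\ne\{0\}$ be a closed shift-invariant
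subspace of $\cD$, and let $\varphi$ be a unit vector in $\cM\ominus z\cM$. Richter \cite[\S7]{Ri91} proved that
\begin{equation}\label{E:Richter}
\cM=\varphi\,\cD_\omega,\qquad\text{where $\omega$ is the Poisson integral of $|\varphi|^2$}.
\end{equation}
Each $F\in\cM$ therefore has an expansion $F(z)=\sum_{k\ge0}a_kz^k\varphi(z)$ in $\DD$.

\begin{corollary}\label{C:invariant}
In this situation, $F(\zeta)=\sum_{k\ge0}a_k\zeta^k\varphi(\zeta)$ for all $\zeta\in\TT$ outside a set of
logarithmic capacity zero, where $F(\zeta)$ and $\varphi(\zeta)$ denote radial limits.
\end{corollary}

The one deep result that we use is the variational Carleson theorem of Oberlin, Seeger, Tao, Thiele and
Wright \cite{OSTTW12}, so we do not obtain a new proof of Carleson's theorem. From it we derive a pointwise
bound for $V_qf$ by a sparse sum of mean oscillations of $f$. The stopping-time scheme is that of
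Lacey \cite{La17} and Lerner \cite{Le16}. Sparse bounds involving oscillations were obtained for
Calder\'on--Zygmund operators by Benea and Bernicot \cite{BB18} and Lerner \cite{Le26}. For the variational
Carleson operator, Di~Plinio, Do and Uraltsev \cite{DDU18} proved a bilinear sparse bound involving averages,
but for us it is essential to have oscillations. We then replace the indicator functions in the sparse sum
by Cauchy kernels. The resulting function $g$ can be estimated in each local Dirichlet space, and,
as in \cite{MR19}, integration takes care of general weights.

Section~\ref{S:background} lists the background results. Theorem~\ref{T:main} is proved in \S\ref{S:main},
Theorem~\ref{T:qe} in \S\ref{S:qe}, and the corollaries in \S\ref{S:cor}.
Some further comments and open questions make up \S\ref{S:conclusion}.

\section{Background on superharmonic weights and Fourier series}\label{S:background}

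For $\zeta\in\overline\DD$ and $f$ holomorphic on $\DD$, the \emph{local Dirichlet integral} is given by
\[
\cD_\zeta(f):=\|F\|_2^2\quad\text{if } f=a+(z-\zeta)F \text{ with } a\in\CC,\ F\in H^2,
\]
and by $\cD_\zeta(f):=\infty$ if there is no such representation.
The next result is in \cite{Al93}; see also \cite[\S2]{MR19}, and \cite{RS91} for harmonic weights.

\begin{theorem}\label{T:local}
Every superharmonic weight $\omega$ is integrable on $\DD$, and there is a finite positive Borel measure $\mu$
on $\overline\DD$ such that, for all holomorphic $f$ on $\DD$,
\[
\cD_\omega(f)=\int_{\overline\DD}\cD_\zeta(f)\,d\mu(\zeta).
\]
\end{theorem}

We shall also use that polynomials are dense in $\cD_\omega$, and that the dilates $f_r(z):=f(rz)$ satisfy
$\|f_r\|_\omega\le\|f\|_\omega$ for $0\le r<1$. Both facts follow from \cite[Theorem~1.6 and Corollary~1.5]{MR19}.

Being a supremum of continuous functions, $V_qf$ is lower semicontinuous on $\overline\DD$.
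It is subadditive in $f$, and $|f|\le V_qf$ on $\DD$. The definition also shows that
\begin{equation}\label{E:split}
V_q(s_nf)^q+V_q(f-s_nf)^q\le(V_qf)^q
\end{equation}
and that $V_q(s_nf)\to V_qf$ pointwise. Hence
\begin{equation}\label{E:tail}
V_qf(z)<\infty\quad\Longrightarrow\quad\lim_{n\to\infty}V_q(f-s_nf)(z)=0.
\end{equation}

For $u\in L^1(\TT)$, $x\in\TT$ and a finite interval $A\subset\ZZ$, set
\[
S_Au(x):=\sum_{k\in A}\widehat u(k)x^k,
\qquad
V_qu(x):=\sup_\cA\Bigl(\sum_{A\in\cA}|S_Au(x)|^q\Bigr)^{1/q},
\]
where now the members of $\cA$ are pairwise disjoint finite intervals in $\ZZ$.
For $u\in H^2$, this agrees with \eqref{E:Vq}.

\begin{theorem}[{\cite[Theorem~1.1]{OSTTW12}}]\label{T:OSTTW}
If $2<q<\infty$ and $q/(q-1)<p<\infty$, then $\|V_qu\|_p\le C_{p,q}\|u\|_p$ for all $u\in L^p(\TT)$.
\end{theorem}

In \cite{OSTTW12} this is stated for the symmetric partial sums. The form above follows by applying that
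statement separately to the positive-frequency and negative-frequency parts of $u$, whose $L^p$-norms are
controlled by M.~Riesz's theorem.

Finally, $Mu(x)$ denotes the supremum of the averages of $|u|$ over the closed arcs containing $x$,
including $\TT$ itself. The function $Mu$ is lower semicontinuous, $M$ is bounded on $L^p(\TT)$ for $p>1$,
and $Mu$ dominates, up to a constant, the non-tangential maximal function of the Poisson integral of $u$.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Fix $q>2$, and then fix $p$ with
\[
q/(q-1)<p<2.
\]
In this section $V:=V_q$, and $C$ denotes constants depending only on these choices.
We write $|E|:=m(E)$ for $E\subset\TT$.

\subsection{Localization}
The first lemma shows that, once the part of $u$ near $x$ has been removed,
the variation at $x$ is controlled by the variation of $u$ at any one nearby point.

\begin{lemma}\label{L:local}
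Let $u\in L^1(\TT)$, let $x,y\in\TT$, and let $\phi\in C^\infty(\TT)$ satisfy $\phi(x)=1$. Then
\[
V\bigl((1-\phi)u\bigr)(x)\le2\sum_{j\in\ZZ}|\widehat\phi(j)|\bigl(1+|j||x-y|\bigr)\,Vu(y).
\]
\end{lemma}

\begin{proof}
Let $B\subset\ZZ$ be an interval with at most $N$ elements. We have
$S_Bu(x)=\sum_{k\in B}(x/y)^k\,\widehat u(k)y^k$, and consecutive powers of $x/y$ are at distance $|x-y|$
from each other. Summation by parts gives
\[
|S_Bu(x)|\le(1+N|x-y|)\max_{B'}|S_{B'}u(y)|,
\]
where $B'$ runs through the subintervals of $B$. Therefore, if $\cB$ is a finite family of pairwise
disjoint intervals, each with at most $N$ elements, then
\begin{equation}\label{E:short}
\Bigl(\sum_{B\in\cB}|S_Bu(x)|^q\Bigr)^{1/q}\le(1+N|x-y|)\,Vu(y).
\end{equation}

Since $\phi(x)=1$, we have $1-\phi(\xi)=\sum_j\widehat\phi(j)(x^j-\xi^j)$, uniformly in $\xi\in\TT$.
Also $S_A(\xi^ju)(x)=x^jS_{A-j}u(x)$. Hence, for every finite interval $A$,
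\begin{align*}
S_A\bigl((1-\phi)u\bigr)(x)
&=\sum_j\widehat\phi(j)x^j\bigl(S_Au(x)-S_{A-j}u(x)\bigr)\\
&=\sum_j\widehat\phi(j)x^j\bigl(S_{A\setminus(A-j)}u(x)-S_{(A-j)\setminus A}u(x)\bigr).
\end{align*}
The sets $A\setminus(A-j)$ and $(A-j)\setminus A$ are intervals, possibly empty, with at most $|j|$ elements.
Fix $j$, and let $A$ run through a finite family of pairwise disjoint intervals. Then the sets
$A\setminus(A-j)$ are pairwise disjoint, and so are the sets $(A-j)\setminus A$, because the translates $A-j$ are.
The lemma now follows from Minkowski's inequality and \eqref{E:short} with $N=|j|$.
\end{proof}

\subsection{A sparse bound by oscillations}
A \emph{dyadic arc} is the image under $\theta\mapsto e^{2\pi i\theta}$ of an interval
$[k2^{-n},(k+1)2^{-n})$, where $n\ge0$ and $0\le k<2^n$. We denote its midpoint by $e^{2\pi i\theta_I}$.
Fix a smooth function $\phi_0:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-3/2,3/2]$.
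If $|I|\le1/4$, let $I^*$ be the closed arc concentric with $I$ and three times as long, and let
\[
\phi_I(e^{2\pi i\theta}):=\phi_0\bigl((\theta-\theta_I)/|I|\bigr)\qquad(|\theta-\theta_I|\le1/2).
\]
If $|I|\ge1/2$, let $I^*:=\TT$ and $\phi_I:=1$. In both cases:
\begin{enumerate}[\normalfont(a)]
\item $\phi_I=1$ on $I$, $\phi_I=0$ outside $I^*$, and $|I^*|\le3|I|$;
\item if $J\subsetneq I$ is a dyadic arc, then $\phi_I=1$ on $J^*$, and $J^*$ contains the dyadic parent of $J$;
\item $\sum_j|\widehat{\phi_I}(j)|(1+|j||I|)\le C$, since $|\widehat{\phi_I}(j)|\le C|I|(1+|j||I|)^{-3}$.
\end{enumerate}

For $u\in L^p(\TT)$, let $u_I$ be the mean value of $u$ on $I^*$, and put
\[
[u]_I:=\Bigl(\frac1{|I^*|}\int_{I^*}|u|^p\,dm\Bigr)^{1/p},
\qquad
\alpha_I(u):=[u-u_I]_I.
\]
By H\"older's inequality, $|u_I-a|\le[u-a]_I$ for every constant $a$, and so
\begin{equation}\label{E:osc}
\alpha_I(u)\le2[u-a]_I\qquad(a\in\CC).
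\end{equation}
A family $\cS$ of dyadic arcs is \emph{sparse} if there are pairwise disjoint measurable sets
$E_I\subset I$ $(I\in\cS)$ with $|E_I|\ge|I|/2$.

\begin{lemma}\label{L:sparse}
There is a constant $C_0$ such that, for each $u\in L^p(\TT)$, there exists a sparse family $\cS$ with
\[
Vu\le|\widehat u(0)|+C_0\sum_{I\in\cS}\alpha_I(u)1_I\quad\text{a.e.\ on }\TT.
\]
\end{lemma}

\begin{proof}
For each dyadic arc $I$, write $\alpha_I:=\alpha_I(u)$ and $v_I:=(u-u_I)\phi_I$.
By (a), $\|v_I\|_p^p\le3|I|\alpha_I^p$. Consider the set
\[
\Omega_I:=\{y\in I: Vv_I(y)>K\alpha_I\ \text{ or }\ Mv_I(y)>K\alpha_I\}.
\]
By Theorem~\ref{T:OSTTW}, the boundedness of $M$ on $L^p$ and Chebyshev's inequality, we can fix $K$,
independent of $u$ and $I$, so that $|\Omega_I|\le|I|/2$. (If $\alpha_I=0$, then $\Omega_I$ is empty.)
By lower semicontinuity, $\Omega_I$ is relatively open in $I$. It is therefore the disjoint union of the
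maximal dyadic arcs that it contains. We call these the \emph{successors} of $I$; they are proper subarcs of $I$.

Let $J$ be a successor of $I$ and let $x\in J$. By maximality, the dyadic parent of $J$ contains a point
$y\in I\setminus\Omega_I$. Note that $|x-y|\le4\pi|J|$ and $y\in J^*$. By (a) and (b),
$\phi_Jv_I=(u-u_I)\phi_J$, and hence
\[
v_I=(1-\phi_J)v_I+(u_J-u_I)\phi_J+v_J.
\]
For the first term, Lemma~\ref{L:local} and (c) give
\[
V\bigl((1-\phi_J)v_I\bigr)(x)\le C\,Vv_I(y)\le CK\alpha_I.
\]
For the second, we have $V\phi_J\le\sum_j|\widehat{\phi_J}(j)|\le C$, and, by (b),
\[
|u_J-u_I|\le\frac1{|J^*|}\int_{J^*}|v_I|\,dm\le Mv_I(y)\le K\alpha_I.
\]
On $I\setminus\Omega_I$ we have $Vv_I\le K\alpha_I$ by definition. Altogether, at every point of $\TT$,
\begin{equation}\label{E:recursion}
1_I\,Vv_I\le C_0\alpha_I1_I+\sum_{J\text{ successor of }I}1_J\,Vv_J.
\end{equation}

Let $\cS$ consist of $\TT$, its successors, their successors, and so on. The sets $E_I:=I\setminus\Omega_I$
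show that $\cS$ is sparse. The arcs of the $n$-th generation have total measure at most $2^{-n}$,
so almost every point belongs to only finitely many arcs of $\cS$. At such a point, finitely many
applications of \eqref{E:recursion} give $Vv_\TT\le C_0\sum_{I\in\cS}\alpha_I1_I$.
As $u=\widehat u(0)+v_\TT$, the proof is complete.
\end{proof}

\subsection{Construction of the majorant}
For each dyadic arc $I$, define
\[
z_I:=(1-|I|)e^{2\pi i\theta_I}
\quad\text{and}\quad
k_I(z):=\frac{|I|}{1-\overline{z_I}z}.
\]
We have
\begin{equation}\label{E:near}
|\xi-z_I|\le(1+3\pi)|I|\le11|I|\qquad(\xi\in I^*).
\end{equation}
Since $\Re(1-\overline{z_I}\xi)\ge|I|$ and $|1-\overline{z_I}\xi|=|\xi-z_I|$ for $\xi\in\TT$, it follows that
\begin{equation}\label{E:positive}
\Re k_I\ge\frac1{121}\,1_I\quad\text{on }\TT.
\end{equation}

\begin{lemma}\label{L:kernels}
Let $\cS$ be sparse, let $F\in L^2(\TT)$, and let $\beta_I$ be complex numbers with $|\beta_I|\le[F]_I$.
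Then $\sum_{I\in\cS}\beta_Ik_I$ converges unconditionally in $H^2$, and its sum has norm at most $C\|F\|_2$.
\end{lemma}

\begin{proof}
We have $[F]_I^p\le M(|F|^p)$ on $I$, and $M$ is bounded on $L^{2/p}$ because $p<2$. Thus
\begin{equation}\label{E:beta}
\sum_{I\in\cS}|I||\beta_I|^2\le2\sum_{I\in\cS}\int_{E_I}M(|F|^p)^{2/p}\,dm\le C\|F\|_2^2.
\end{equation}
If $H\in H^2$, then \eqref{E:near} shows that $|H(z_I)|\le C\,MH$ on $I$, and in the same way we obtain
$\sum_{I\in\cS}|I||H(z_I)|^2\le C\|H\|_2^2$. Now $\langle H,k_I\rangle=|I|H(z_I)$.
By duality and the Cauchy--Schwarz inequality, every finite subfamily $\cS'\subset\cS$ satisfies
\[
\Bigl\|\sum_{I\in\cS'}\beta_Ik_I\Bigr\|_2^2\le C\sum_{I\in\cS'}|I||\beta_I|^2.
\]
Together with \eqref{E:beta}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $f\in H^2$. Apply Lemma~\ref{L:sparse} to its boundary function to obtain a sparse family $\cS$.
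With $\alpha_I:=\alpha_I(f)$ and $C_1:=121C_0$, define
\[
g:=|f(0)|+C_1\sum_{I\in\cS}\alpha_Ik_I.
\]
By \eqref{E:osc}, $\alpha_I\le2[f]_I$. Lemma~\ref{L:kernels} therefore shows that the series converges
in $H^2$ and that $\|g\|_2\le C\|f\|_2$.

(i) By \eqref{E:positive} and Lemma~\ref{L:sparse}, $Vf\le\Re g$ a.e.\ on $\TT$.
For a fixed family $\cA$, the expression under the supremum in \eqref{E:Vq} is the $\ell^q$-norm of a
vector-valued polynomial. In $\DD$ it is thus bounded by the Poisson integral of its boundary values,
and hence by $\Re g$. Taking the supremum over $\cA$ gives (i).

(ii) Let $\zeta\in\overline\DD$ be such that $\cD_\zeta(f)<\infty$, and write $f=a+(z-\zeta)F$ with $F\in H^2$.
Both $|I|=1-|z_I|$ and $|z_I-\zeta|$ are at most $|1-\overline{z_I}\zeta|$. So, by \eqref{E:near},
\[
|\xi-\zeta|\le12\,|1-\overline{z_I}\zeta|\qquad(\xi\in I^*),
\]
and \eqref{E:osc} yields
\begin{equation}\label{E:key}
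\alpha_I\le2\,[(z-\zeta)F]_I\le24\,|1-\overline{z_I}\zeta|\,[F]_I.
\end{equation}
On the other hand,
\begin{equation}\label{E:eigen}
k_I(z)=k_I(\zeta)+(z-\zeta)\frac{\overline{z_I}}{1-\overline{z_I}\zeta}\,k_I(z).
\end{equation}
The factor $|1-\overline{z_I}\zeta|$ in \eqref{E:key} cancels the denominator in \eqref{E:eigen}.
More precisely, by \eqref{E:key} and Lemma~\ref{L:kernels}, the series
\[
G:=C_1\sum_{I\in\cS}\frac{\alpha_I\,\overline{z_I}}{1-\overline{z_I}\zeta}\,k_I
\]
converges in $H^2$, with $\|G\|_2\le C\|F\|_2$. By \eqref{E:eigen}, the function $g-(z-\zeta)G$ is a limit
in $H^2$ of constant functions, so it is constant. Consequently
\[
\cD_\zeta(g)=\|G\|_2^2\le C\|F\|_2^2=C\,\cD_\zeta(f).
\]
The inequality $\cD_\zeta(g)\le C\cD_\zeta(f)$ is trivial if $\cD_\zeta(f)=\infty$, so it holds for all
$\zeta\in\overline\DD$. Integrating it against the measure $\mu$ of Theorem~\ref{T:local}, we obtain (ii).
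\end{proof}

\section{Proof of Theorem~\ref{T:qe}}\label{S:qe}

Fix $\omega$ and $q>2$. A function $g$ furnished by Theorem~\ref{T:main} will be called a \emph{majorant} of $f$.
It satisfies $\Re g\ge0$ and $\|g\|_\omega\le C_q\|f\|_\omega$. We first upgrade domination to convergence.

\begin{lemma}\label{L:dominated}
If $f\in\cD_\omega$, then there exist $g\in\cD_\omega$ and positive numbers $\epsilon_n\to0$ such that
\[
|f-s_nf|\le V_q(f-s_nf)\le\epsilon_n\Re g\quad\text{on }\DD\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
Let $P_0:=0$, and for $j\ge1$ choose a polynomial $P_j$ with $\|f-P_j\|_\omega\le4^{-j}$.
Let $g_j$ be a majorant of $f-P_j$. Then $g:=\sum_{j\ge0}2^jg_j$ converges in $\cD_\omega$.
If $\deg P_j\le n$, then $f-s_nf=(f-P_j)-s_n(f-P_j)$, so \eqref{E:split} gives
\[
V_q(f-s_nf)\le V_q(f-P_j)\le\Re g_j\le2^{-j}\Re g.
\]
Thus we may take $\epsilon_n:=\min\{2^{-j}:j\le n,\ \deg P_j\le n\}$.
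\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:qe}]
(i) Take $g$ and $\epsilon_n$ as in Lemma~\ref{L:dominated}, and put
\[
W:=\sup_n\epsilon_n^{-1}V_q(f-s_nf).
\]
This function is lower semicontinuous on $\overline\DD$ and is at most $\Re g$ on $\DD$.
Passing to radial limits, we see that $W\le\Re g$ a.e.\ on $\TT$. For $t>0$, the set
$U_t:=\{\zeta\in\TT:W(\zeta)>t\}$ is open, and the test function $g/t$ shows that
$c_\omega(U_t)\le\|g\|_\omega^2/t^2$. On $\TT\setminus U_t$ we have $|s_{n'}f-s_nf|\le t\epsilon_n$
for all $n'>n$, so the Taylor series converges uniformly there. The set of divergence lies in every $U_t$,
and so has capacity zero.

(ii) We use the familiar truncation argument, with a holomorphic cut-off.
Let $g$ be a majorant of $f$. As before, $V_qf\le\Re g$ a.e.\ on $\TT$. For $\tau>0$, put
\[
\Phi_\tau:=\Bigl(\frac g{g+\tau}\Bigr)^2,
\qquad\text{so that}\qquad
\Phi_\tau'=\frac{2\tau gg'}{(g+\tau)^3}.
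\]
Since $\Re g\ge0$, we have $|g+\tau|^2\ge|g|^2+\tau^2$. In particular $\Phi_\tau\in\cD_\omega$.
Where $\Re g\ge4\tau$, we have $|1-g/(g+\tau)|\le1/5$, and hence $|1-\Phi_\tau|\le2/5$.
Thus $2\Phi_\tau$ is a test function for the open set $\{\zeta\in\TT:V_qf(\zeta)>4\tau\}$.
Substituting $t=4\tau$, we see that the integral in (ii) is at most
$64\int_0^\infty\|\Phi_\tau\|_\omega^2\,\tau\,d\tau$. Now, pointwise,
\begin{align*}
\int_0^\infty|\Phi_\tau|^2\,\tau\,d\tau
&\le\int_0^\infty\frac{|g|^4\,\tau}{(|g|^2+\tau^2)^2}\,d\tau=\frac{|g|^2}2,\\
\int_0^\infty|\Phi_\tau'|^2\,\tau\,d\tau
&\le|g'|^2\int_0^\infty\frac{4|g|^2\tau^3}{(|g|^2+\tau^2)^3}\,d\tau\le|g'|^2.
\end{align*}
By Fubini's theorem, the integral in (ii) is at most $64\|g\|_\omega^2\le64C_q^2\|f\|_\omega^2$.

(iii) For $j\ge1$, choose an open set $U_j\supset E$ and $F_j\in\cD_\omega$ such that
$\Re F_j\ge1$ a.e.\ on $U_j$ and $\|F_j\|_\omega\le2^{-j}$. Let $g_j$ be a majorant of $F_j$.
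Then $\Re g_j\ge|F_j|$ on $\DD$, so $\Re g_j\ge1_{U_j}$ a.e.\ on $\TT$. By the Poisson formula,
$\liminf_{z\to\zeta}\Re g_j(z)\ge1$ for all $\zeta\in U_j$. The function $G:=1+\sum_jg_j$ therefore belongs
to $\cD_\omega$, satisfies $\Re G\ge1$, and tends to infinity at each point of $E$.

Define $f:=\exp(i\log G)$, with the principal branch of the logarithm. Then
\[
e^{-\pi/2}\le|f|\le e^{\pi/2}\quad\text{and}\quad|f'|\le e^{\pi/2}|G'|,
\]
so $f$ is a bounded function in $\cD_\omega$. Along a radius ending at a point of $E$, the continuous argument
$\log|G|$ of $f$ tends to infinity, while $|f|$ stays away from zero. Hence $f$ has no radial limit at that point,
and by Abel's theorem its Taylor series diverges there.
\end{proof}

\section{Proofs of Corollaries~\ref{C:measure}, \ref{C:Hadamard} and~\ref{C:invariant}}\label{S:cor}

\begin{proof}[Proof of Corollary~\ref{C:measure}]
Let $g$ be a majorant of $f$, and let $0<r<1$. The Taylor polynomials of $g_r$ and their derivatives converge
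uniformly on $\overline\DD$. As $\omega$ is integrable, they also converge in $\cD_\omega$.
The hypothesis on $\nu$ thus extends to $g_r$, and
\[
\int V_qf(rz)^2\,d\nu(z)\le\int|g_r|^2\,d\nu\le K\|g_r\|_\omega^2\le K\|g\|_\omega^2\le C_q^2K\|f\|_\omega^2.
\]
Let $r\to1$, using the lower semicontinuity of $V_qf$ and Fatou's lemma. This gives the inequality.
It follows that the Taylor series converges $\nu$-a.e., and, by dominated convergence, in $L^2(\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Hadamard}]
As $\gamma<2$, we can choose $q>2$ with $1/\gamma+1/q>1$. Under this condition, Young's inequality for
Stieltjes sums \cite{Yo36} states that, for every finitely supported sequence $(b_k)_{k\ge0}$,
\[
\Bigl|\sum_kc_kb_k\Bigr|\le C\,\|h\|_{(\gamma)}\sup_\cA\Bigl(\sum_{A\in\cA}\Bigl|\sum_{k\in A}b_k\Bigr|^q\Bigr)^{1/q},
\]
where $C$ depends only on $\gamma$ and $q$. Taking $b_k=a_kz^k$ for $0\le k\le n$ and letting $n\to\infty$,
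we obtain $|h*f|\le C\|h\|_{(\gamma)}V_qf$ on $\DD$. Part~(i) now follows from Theorem~\ref{T:main}.

For (ii), let $E:=\{\zeta\in\TT:V_qf(\zeta)=\infty\}$. By Theorem~\ref{T:qe}\,(ii), $c_\omega(E)=0$.
Young's inequality also gives
\[
\Bigl|\sum_{k=N+1}^{N'}c_ka_k\zeta^k\Bigr|\le C\,\|h\|_{(\gamma)}\,V_q(f-s_Nf)(\zeta)\qquad(N'>N).
\]
If $\zeta\notin E$, then, by \eqref{E:tail}, the series $(h*f)(\zeta)$ converges uniformly with respect to $h$
in any set on which $\|h\|_{(\gamma)}$ is bounded. This implies both assertions in (ii).

It remains to consider the endpoints. Let $\cA$ be as in \eqref{E:Vq}, let $\sum_{A\in\cA}|\lambda_A|^2\le1$,
and put $h(z):=\sum_{A\in\cA}\lambda_A\sum_{k\in A}z^k$. An increasing sequence of indices enters and leaves
each $A$ at most once, so $\|h\|_{(2)}\le3$. If (i) held for $\gamma=2$ and $\omega=1-|z|^2$, then, taking the
supremum over these $h$, we would get $V_2f\le3\Re g$, and hence $\|V_2f\|_2\le C\|f\|_2$ for all $f\in H^2$.
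Theorem~\ref{T:main} with $q=2$ would give the same inequality. Applying it to the analytic part of a function in
$L^2(\TT)$, and to the conjugate of the remaining part, we would conclude that the $2$-variation of the partial
Fourier sums is bounded on $L^2(\TT)$. This is false, by a result of Jones and Wang \cite{JW04};
see \cite[\S2]{OSTTW12}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:invariant}]
By \eqref{E:Richter}, $F=\varphi f$ with $f=\sum_ka_kz^k\in\cD_\omega$.
Lemma~\ref{L:dominated} provides $g\in\cD_\omega$ and $\epsilon_n\to0$ such that
\[
|F-\varphi\,s_nf|\le\epsilon_n|\varphi g|\quad\text{on }\DD.
\]
By \eqref{E:Richter} again, $\varphi g\in\cM\subset\cD$. By Beurling's theorem \cite{Be40}, the three functions
$F$, $\varphi$ and $\varphi g$ have finite radial limits outside a set of logarithmic capacity zero.
At each point $\zeta$ outside this set,
$|F(\zeta)-\varphi(\zeta)(s_nf)(\zeta)|\le\epsilon_n|(\varphi g)(\zeta)|\to0$.
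\end{proof}

\section{Concluding remarks and questions}\label{S:conclusion}

(1) The majorant also controls the partial sums at points of divergence. Summation by parts gives
$|s_nf(\zeta)|\le r^{-n}V_qf(r\zeta)$ for $\zeta\in\TT$ and $0<r<1$. Choosing $r=n/(n+1)$, we find that
\[
|s_nf(\zeta)|\le e\,\Re g\Bigl(\frac n{n+1}\,\zeta\Bigr)\qquad(\zeta\in\TT,\ n\ge1).
\]
Thus any estimate for the radial growth of functions in $\cD_\omega$, with or without an exceptional set,
carries over to their partial sums on $\TT$.

\medskip
(2) Although all the spaces $\cD_\omega$ are Hilbert spaces, our proof uses Theorem~\ref{T:OSTTW} with an
exponent $p<2$. This is needed in \eqref{E:beta}, where the arcs of $\cS$ may be nested to any depth.
Apart from Lemma~\ref{L:sparse}, the construction of $g$ uses nothing about partial sums.
The conclusion of Theorem~\ref{T:main} therefore holds for $\sup_j|h_j*f|$ in place of $V_qf$ whenever
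$(h_j)$ is a sequence of polynomials for which this maximal function obeys a bound as in Lemma~\ref{L:sparse}.

\medskip
(3) Which families of power series $h$ have the property in Corollary~\ref{C:Hadamard}\,(i), namely that the
products $h*f$ have a common majorant in $\cD_\omega$, for all $\omega$ and all $f\in\cD_\omega$?
An answer would be the pointwise analogue of \cite[Theorem~1.1]{MR19}. It would have to contain
Carleson's theorem, so one cannot expect a criterion as elementary as the one found there.

\medskip
(4) The function in Theorem~\ref{T:qe}\,(iii) is bounded, but it is not continuous on $\overline\DD$.
Which sets are sets of divergence for functions in $\cD_\omega$ that are continuous on $\overline\DD$?
For $\omega=1$, only the empty set is, by Fej\'er's Tauberian theorem. At the other extreme,
Kahane and Katznelson \cite{KK66} showed that the Fourier series of a continuous function can diverge
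on any given set of measure zero.

\end{document}
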